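\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bo}{\Box}
\newcommand{\di}{\Diamond}
\newcommand{\eq}{\approx}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\mV}{\mathit{m}\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbf{W}}

\title{One-Variable Lattice-Valued Logics\\ without Superamalgamation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The one-variable fragment of the first-order logic over a variety of lattice-ordered algebras is known to be axiomatized by a few S5-like equations if the variety has the superamalgamation property. We prove that this condition is also necessary, for all varieties of Heyting algebras and all canonical or locally finite varieties of modal algebras or bounded $\mathrm{FL_e}$-algebras. In particular, these equations suffice for exactly seven consistent intermediate logics. We then settle the finite axiomatization problem for H\'ajek's basic logic under both of its usual semantics. The one-variable fragment of the first-order logic of continuous t-norms is given a finite axiomatization and shown to be coNP-complete, although the full logic is not arithmetical. The one-variable fragment of the first-order logic of BL-chains is shown to have no finite axiomatization, although the full logic has one. Hence H\'ajek's calculus for this fragment is incomplete.

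\medskip\noindent
\emph{Keywords:} One-Variable Fragment, Superamalgamation, Interpolation, Intermediate Logics, Basic Logic, Continuous T-Norms, Finite Axiomatizability.
\end{abstract}

\section{Introduction}

A first-order formula that uses only unary predicates and a single variable can be read as a modal formula, with $\bo$ and $\di$ in the roles of the quantifiers. Every first-order logic therefore contains a propositional modal logic, its \emph{one-variable fragment}. Axiomatizing this fragment is a different problem from axiomatizing the full logic, since a proof of a one-variable formula may need further variables.

The best known solutions are $\mathsf{S5}$ for classical logic~\cite{Hal55} and $\mathsf{MIPC}$ for intuitionistic logic~\cite{Bul66}; for other intermediate logics, see, e.g.,~\cite{OS88}. Extending an argument of Bezhanishvili and Harding~\cite{BH02}, Cintula, Metcalfe, and Tokuda~\cite{CMT22,CMT24} found a common explanation. If a variety $\V$ has the superamalgamation property, then its one-variable logic is axiomatized by a variety $\mV$ defined by a few S5-like equations. Among logics interpreted over chains, the best understood cases are \L ukasiewicz logic~\cite{Rut59,CCDR21,CDS24a} and G\"odel logic~\cite{CR15,CCDR21}. Both are axiomatized by a calculus that H\'ajek proposed for all extensions of his basic logic $\mathsf{BL}$. The completeness of this calculus for $\mathsf{BL}$ itself is asserted in~\cite{Haj10} and used in~\cite[Section~4]{CCDR17}. The concluding section of~\cite{CMT22} poses the problem of going beyond superamalgamation, and singles out logics over chains.

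In this paper, we address this problem both for varieties and for chains. After recalling the framework in Section~\ref{s:logics}, we prove in Section~\ref{s:converse} that superamalgamation is necessary for $\mV$ to axiomatize the one-variable logic of $\V$, for a broad family of varieties that includes all varieties of Heyting algebras (Theorems~\ref{t:converse} and~\ref{t:heyting}). It follows that $\mathsf{MIPC}+\mathsf{L}$ is the one-variable fragment of the least predicate extension of an intermediate logic $\mathsf{L}$ if and only if $\mathsf{L}$ has Craig interpolation. The same criterion holds for canonical modal logics, where particular positive and negative cases were found by Shehtman and Shkatov~\cite{SS}.

We then turn to $\mathsf{BL}$. In Section~\ref{s:mbl}, we add two axioms to H\'ajek's calculus and study the corresponding algebras. In Section~\ref{s:standard}, we prove that these axioms are complete for the one-variable fragment of the first-order logic of continuous t-norms (Theorem~\ref{t:standard}), and that this fragment is coNP-complete. The full logic is not even arithmetical~\cite{Mon01}. In Section~\ref{s:nonfinite}, we prove that the situation is reversed for the first-order logic of all BL-chains. This logic has a finite axiomatization~\cite{Haj98}, but its one-variable fragment has none (Theorem~\ref{t:nonfinite}). So H\'ajek's calculus is incomplete and cannot be repaired by finitely many axioms or sound rules. Finally, in Section~\ref{s:concluding}, we mention some remaining questions.

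\section{One-Variable Lattice-Valued Logics}\label{s:logics}

We follow~\cite{CMT22,CMT24}. Let $\lang$ be an algebraic signature containing $\land$ and $\lor$. An \emph{$\lang$-lattice} is an $\lang$-algebra in which these two operations form a lattice. We identify one-variable formulas with terms in the signature $\lang\cup\{\bo,\di\}$.

Let $\alg{C}$ be an $\lang$-lattice. A \emph{$\alg{C}$-structure} consists of a non-empty set $S$ of points and a function $S\to C$ for each variable. Terms are evaluated by computing the operations of $\lang$ pointwise and letting $\bo f$ and $\di f$ be the constant functions with values $\bigwedge_{s\in S}f(s)$ and $\bigvee_{s\in S}f(s)$. We require that the meets and joins needed for this exist, which is automatic if $\alg{C}$ is complete. For a class $\K$ of $\lang$-lattices, a quasi-equation is \emph{$\K$-valid} if its conclusion holds at all points of every $\alg{C}$-structure, $\alg{C}\in\K$, in which its (finitely many) premises hold at all points. A variety \emph{axiomatizes the one-variable logic of $\K$} if it satisfies exactly the $\K$-valid quasi-equations.

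A subalgebra $\alg{A}_0$ of an $\lang$-lattice $\alg{A}$ is \emph{relatively complete} if
\[
\bo a:=\max\{c\in A_0\mid c\le a\}\quad\text{and}\quad\di a:=\min\{c\in A_0\mid a\le c\}
\]
exist for all $a\in A$. The algebras $\langle\alg{A},\bo,\di\rangle$ obtained in this way are called \emph{m-$\lang$-lattices}. Those with $\alg{A}$ in a given variety $\V$ form a variety $\mV$~\cite[Section~3]{CMT22}, and every quasi-equation satisfied by $\mV$ is $\V$-valid.

A \emph{V-formation} in $\V$ consists of $\alg{B}_1,\alg{B}_2\in\V$ and a common subalgebra $\alg{A}$. An \emph{amalgam} consists of $\alg{C}\in\V$ and embeddings $g_i\colon\alg{B}_i\to\alg{C}$ that agree on $A$. It is a \emph{superamalgam} if for $\{i,j\}=\{1,2\}$, $b_i\in B_i$, and $b_j\in B_j$,
\begin{equation}\label{e:super}
g_i(b_i)\le g_j(b_j)\quad\Longrightarrow\quad b_i\le a\le b_j\ \text{ for some }a\in A.
\end{equation}
The variety $\V$ has the \emph{superamalgamation property} if every V-formation in $\V$ has a superamalgam.

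\begin{theorem}[{\cite[Section~4]{CMT24}}]\label{t:cmt}
If a variety $\V$ of $\lang$-lattices has the superamalgamation property, then $\mV$ axiomatizes the one-variable logic of $\V$.
\end{theorem}

A map defined on a subset $X$ of an $\lang$-lattice is a \emph{partial homomorphism} if it preserves each operation of $\lang$ whenever the arguments and value lie in $X$. It is a \emph{partial embedding} if it also preserves and reflects the order. We will obtain countermodels from the following observation, proved by induction on subterms.

\begin{lemma}\label{l:transfer}
Suppose that a quasi-equation fails in an m-$\lang$-lattice under an evaluation that maps all its subterms into a set $X$. Let $\alg{C}$ be a complete $\lang$-lattice and let $h_s\colon X\to C$ $(s\in S)$ be partial homomorphisms that jointly separate the elements of $X$. Suppose that for all $s\in S$,
\[
h_s(\bo a)=\bigwedge_{s'\in S}h_{s'}(a)\ \text{ if }a,\bo a\in X,\qquad h_s(\di a)=\bigvee_{s'\in S}h_{s'}(a)\ \text{ if }a,\di a\in X.
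\]
Then the quasi-equation is not $\{\alg{C}\}$-valid.
\end{lemma}

\section{A Necessary and Sufficient Condition}\label{s:converse}

In this section, we prove a converse to Theorem~\ref{t:cmt} for varieties $\V$ satisfying two conditions:
\begin{enumerate}
\item[(V1)] $\lang$ has constants $\bot,\top$ for the lattice bounds, and there are an $\lang$-term $x\to y$ and a constant $\mathrm{e}$ such that $x\le y\iff\mathrm{e}\le x\to y$ holds in $\V$;
\item[(V2)] no subalgebra of a subdirectly irreducible member of $\V$ is a direct product of two non-trivial algebras.
\end{enumerate}

\begin{example}
Both conditions hold for every variety of bounded $\mathrm{FL_e}$-algebras, and hence for every variety of Heyting algebras or $\mathrm{FL_{ew}}$-algebras. Indeed, the monoid unit $\mathrm{e}$ is join-irreducible in a subdirectly irreducible $\mathrm{FL_e}$-algebra (see~\cite{GJKO07}), whereas in a non-trivial product it is the join of $\langle\mathrm{e},\bot\rangle$ and $\langle\bot,\mathrm{e}\rangle$. They also hold for every variety of modal algebras. If a modal algebra contains a non-trivial product, then the principal filters of $\langle\top,\bot\rangle$ and $\langle\bot,\top\rangle$ are non-trivial congruence filters with trivial intersection.
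\end{example}

The key observation is that a V-formation with a relatively complete base can be stored in a single m-$\lang$-lattice.

\begin{lemma}\label{l:product}
Suppose that $\V$ satisfies {\rm(V1)} and {\rm(V2)} and that $\mV$ axiomatizes the one-variable logic of $\V$. Then every V-formation $\alg{A}\le\alg{B}_1,\alg{B}_2$ in $\V$ such that $\alg{A}$ is relatively complete in both $\alg{B}_1$ and $\alg{B}_2$ has a superamalgam.
\end{lemma}

\begin{proof}
Let $\bo_i,\di_i$ be the induced operations on $B_i$, let $\alg{D}:=\alg{B}_1\times\alg{B}_2$, and identify $\alg{A}$ with its diagonal copy in $\alg{D}$. This copy is relatively complete, with
\[
\bo\langle b_1,b_2\rangle=\bo_1b_1\land\bo_2b_2\quad\text{and}\quad\di\langle b_1,b_2\rangle=\di_1b_1\lor\di_2b_2.
\]
Consider $b_1\in B_1$ and $b_2\in B_2$ such that no $a\in A$ satisfies $b_1\le a\le b_2$. For $d:=\langle b_1,\bot\rangle$ and $d':=\langle\top,b_2\rangle$, we have $\di d=\di_1b_1\not\le\bo_2b_2=\bo d'$.

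Given a finite $X\subseteq D$ containing $d$ and $d'$, introduce a variable $p_x$ for each $x\in X$. Consider the quasi-equation whose premises record the operation tables of $\langle\alg{D},\bo,\di\rangle$ restricted to $X$ and whose conclusion is $\di p_d\le\bo p_{d'}$. It fails in $\mV$, and hence in a structure over a member of $\V$. This structure has points $s,s'$ with $p_d(s)\not\le p_{d'}(s')$. For each $a\in X\cap A$, the premise $\bo p_a\eq p_a$ gives $p_a(s)=p_a(s')$. Since $X$ is arbitrary, the compactness theorem yields $\alg{C}\in\V$ and homomorphisms $f,f'\colon\alg{D}\to\alg{C}$ that agree on $A$ and satisfy $f(d)\not\le f'(d')$. Passing to a quotient, we may assume that $\alg{C}$ is subdirectly irreducible.

As $\V$ is congruence-distributive, every congruence of $\alg{D}$ is a product of congruences. So, by (V2), each of $f$ and $f'$ factors through a projection. Since $f(d)\neq\bot$ and $f'(d')\neq\top$, the map $f$ factors through the first projection and $f'$ through the second. We obtain homomorphisms $f_i\colon\alg{B}_i\to\alg{C}$ that agree on $A$ and satisfy $f_1(b_1)\not\le f_2(b_2)$.

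It follows by symmetry that the homomorphisms $g_1,g_2$ into the pushout of the V-formation in $\V$ satisfy~\eqref{e:super}. They are then also embeddings. For if $g_i(b)\le g_i(b')$, then $g_j(\mathrm{e})\le g_i(b\to b')$, so $\mathrm{e}\le a\le b\to b'$ for some $a\in A$, and $b\le b'$.
\end{proof}

We call $\V$ \emph{canonical} if its operations preserve or reverse the order in each argument and it is closed under canonical extensions $\alg{A}\mapsto\alg{A}^\delta$. We use three facts from~\cite{GH01}. Each element of $A^\delta$ is both a meet of joins and a join of meets of elements of $A$ (density). If $\bigwedge Y\le\bigvee Z$ in $\alg{A}^\delta$ for $Y,Z\subseteq A$, then this holds for some finite subsets of $Y$ and $Z$ (compactness). Finally, each embedding $\alg{A}\to\alg{B}$ extends to an embedding $\alg{A}^\delta\to\alg{B}^\delta$ that preserves all meets and joins.

\begin{theorem}\label{t:converse}
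Let $\V$ be a canonical or locally finite variety satisfying {\rm(V1)} and {\rm(V2)}. Then $\mV$ axiomatizes the one-variable logic of $\V$ if and only if $\V$ has the superamalgamation property.
\end{theorem}

\begin{proof}
One direction is Theorem~\ref{t:cmt}. For the other, consider any V-formation $\alg{A}\le\alg{B}_1,\alg{B}_2$. As in the previous proof, it suffices to verify~\eqref{e:super} for its pushout. Suppose that $g_1(b_1)\le g_2(b_2)$.

This inequality follows from finitely many defining relations of the pushout, so it holds already for some V-formation of finitely generated subalgebras. If $\V$ is locally finite, these subalgebras are finite. A finite subalgebra containing $\bot$ and $\top$ is relatively complete, so Lemma~\ref{l:product} provides the required element of $A$.

If $\V$ is canonical, then Lemma~\ref{l:product} applies to $\alg{A}^\delta\le\alg{B}_1^\delta,\alg{B}_2^\delta$ and provides $a\in A^\delta$ with $b_1\le a\le b_2$. Whenever $a\le\bigvee Z$ with $Z\subseteq A$, compactness in $\alg{B}_1^\delta$ gives $c\in A$ with $b_1\le c\le\bigvee Z$. By density and the dual argument,
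\[
\bigwedge\{c\in A\mid b_1\le c\}\le a\le\bigvee\{c\in A\mid c\le b_2\}.
\]
Compactness in $\alg{A}^\delta$ now gives $c\in A$ with $b_1\le c\le b_2$.
\end{proof}

For Heyting algebras, no further assumption is needed.

\begin{theorem}\label{t:heyting}
Let $\V$ be any variety of Heyting algebras. Then $\mV$ axiomatizes the one-variable logic of $\V$ if and only if $\V$ has the superamalgamation property.
\end{theorem}

\begin{proof}
By Theorems~\ref{t:cmt} and~\ref{t:converse}, it remains to prove necessity when $\V$ is not locally finite. By Lemma~\ref{l:product}, every V-formation of finite members of $\V$ has an amalgam in $\V$. We show in the appendix that $\V$ is then either the variety of all Heyting algebras or its subvariety defined by $\neg x\lor\neg\neg x\eq\top$. Both have the superamalgamation property~\cite{Mak77}.
\end{proof}

Restricting to the complete members of $\V$, as in~\cite{CMT22}, can only make more quasi-equations valid. So superamalgamation is necessary also for that semantics.

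Let $\mathsf{QL}$ denote the least predicate extension of an intermediate or normal modal logic $\mathsf{L}$. Following~\cite{SS}, a normal modal logic $\mathsf{L}$ with necessity operator $\blacksquare$ is \emph{quantifier-friendly} if the one-variable fragment of $\mathsf{QL}$ is the fusion of $\mathsf{L}$ and $\mathsf{S5}$ extended with $\blacksquare\bo p\to\bo\blacksquare p$.

\begin{corollary}\label{c:craig}\leavevmode
\begin{enumerate}
\item[\rm(a)] For an intermediate logic $\mathsf{L}$, the one-variable fragment of $\mathsf{QL}$ is $\mathsf{MIPC}+\mathsf{L}$ if and only if $\mathsf{L}$ has Craig interpolation. There are exactly seven such consistent logics.
\item[\rm(b)] A canonical or locally tabular normal modal logic is quantifier-friendly if and only if it has Craig interpolation.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\V$ be the variety corresponding to $\mathsf{L}$. In both cases, the proposed axioms define $\mV$, and global consequence in $\mathsf{QL}$ is consequence over $\V$ by the Lindenbaum construction (see~\cite[Chapter~7]{CN21}). A finite consequence with conjunction of premises $\gamma$ and conclusion $\alpha$ holds in $\mathsf{QL}$ if and only if $\bo\gamma\to\alpha$, or in case (b) some $\bigwedge_{i\le n}\blacksquare^i\bo\gamma\to\alpha$, is a theorem. So agreement on theorems is equivalent to agreement on quasi-equations. It remains to recall Maksimova's results that superamalgamation corresponds to Craig interpolation for these logics and that exactly seven consistent intermediate logics have this property~\cite{Mak77,GM05}.
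\end{proof}

\section{Monadic BL-Algebras}\label{s:mbl}

A \emph{BL-algebra} $\langle A,\land,\lor,\cdot,\to,\bot,\top\rangle$ is a bounded commutative residuated lattice with unit $\top$ that satisfies $x\land y\eq x\cdot(x\to y)$ and $(x\to y)\lor(y\to x)\eq\top$. A \emph{BL-chain} is a totally ordered BL-algebra. It is \emph{standard} if it is order-isomorphic to $[0,1]$. Up to isomorphism, the standard BL-chains are exactly the algebras of continuous t-norms~\cite{Haj98}.

Let $G$ be a non-trivial totally ordered abelian group (\emph{o-group}), and let $u$ be a negative element of $G$ or $-\infty$. We call the set $\{x\in G\mid u\le x\le0\}$ with its order and the operations
\[
x\cdot y:=\max(x+y,u),\qquad x\to y:=\min(y-x,0),\qquad\top:=0
\]
a \emph{component}, denoted by $\W(G,u)$, and assume that this set generates $G$. We write $\alg{2}$ for the two-element component. An embedding $\W(G,u)\to\W(G',u')$ extends to an embedding of o-groups. If $u\neq-\infty$, it maps $u$ to $u'$; otherwise, $u'$ lies below the image of $G$ (see~\cite{CDM00,AM03}).

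Every non-trivial BL-chain is an ordinal sum of components, the first of which is bounded, and every such sum is a BL-chain~\cite{AM03}. That is, the chain is partitioned into intervals, which we call \emph{blocks}: the components with $\top$ removed, and $\{\top\}$. We write $x\ll y$ if $x$ lies in a lower block than $y$, in which case $x\cdot y=y\to x=x$. Ordinal sums are denoted using $\oplus$.

We will use the following consequences freely. First, $x\ll y$ if and only if $x<y$ and $y\to x=x$, so the blocks of a subalgebra are its non-empty intersections with blocks. Blocks are closed under multiplication, and an element is idempotent if and only if it is least in its block. If $x\le y$ lie in one block, then $(y\to x)\to x=y$. Hence for $g<\top$,
\begin{equation}\label{e:delta}
\delta(z,g):=((z\to g)\to g)\to(z\lor g)=\begin{cases}z&\text{if }g\ll z,\\ \top&\text{otherwise.}\end{cases}
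\end{equation}

A \emph{monadic BL-algebra} is an m-$\lang$-lattice with a BL-algebra reduct that satisfies
\[
{\rm(H1)}\quad\bo(\bo x\lor y)\eq\bo x\lor\bo y\qquad\qquad{\rm(H2)}\quad\di(x\cdot x)\eq\di x\cdot\di x.
\]
These algebras form the algebraic semantics of H\'ajek's calculus~\cite{CCDR17}, and their defining equations are valid over all BL-chains. Let $\M$ be the variety of monadic BL-algebras that also satisfy
\begin{align*}
{\rm(C)}&\quad\bo(x\cdot x)\eq\bo x\cdot\bo x\\
{\rm(N)}&\quad\bigl(z\cdot\bo y\to\bo x\bigr)\lor\bigl((z\to z\cdot\bo y)\to\di((\bo y\to x)\to x)\bigr)\eq\top.
\end{align*}
Equation (C) is a right-continuity law of the kind used for the full first-order logic in~\cite{HM08,CDS24b}. The role of (N) is as follows. If all values of $x$ lie in the block of $\bo y$ and below $\bo y$, then any value of $z$ in a lower block must lie below $\bo x$.

\begin{proposition}\label{p:sound}
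Equation {\rm(C)} is valid over standard BL-chains, and {\rm(N)} over all BL-chains.
\end{proposition}

\begin{proof}
For (C), note that squaring is continuous and monotone. For (N), fix a point of a structure, and let $r$ and $z$ be the values of $\bo y$ and $z$ there. If the first disjunct is not $\top$, then some value $a$ of $x$ satisfies $a<zr$. Then $r\to a<z$, so $r\to a=zb$ for $b:=z\to(r\to a)$, and
\[
(z\to zr)(r\to a)=(z\to zr)zb\le zrb=r(r\to a)\le a.
\]
Hence $z\to zr\le(r\to a)\to a$, and the second disjunct is $\top$.
\end{proof}

For the rest of this section, fix a subdirectly irreducible monadic BL-algebra $\langle\alg{A},\bo,\di\rangle$. Its relatively complete subalgebra $\alg{A}_0$ is a chain~\cite{CCDR17}. A \emph{world} is a homomorphism $w$ from $\alg{A}$ onto a BL-chain $\alg{A}_w$ that is injective on $A_0$. We regard $\alg{A}_0$ as a subalgebra of each $\alg{A}_w$. Such quotients were used in the \L ukasiewicz case in~\cite{Rut59,CCDR21}.

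\begin{lemma}\label{l:worlds}\leavevmode
\begin{enumerate}
\item[\rm(a)] If $w(a)\le w(b)$ for every world $w$, then $a\le b$.
\item[\rm(b)] If each finite subset of a set of inequalities between elements of $A$ holds in some world, then the whole set holds in some world.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that a filter of a BL-algebra that is disjoint from a non-empty join-closed set extends to a prime filter disjoint from that set, and that quotients by prime filters are chains. For (a), suppose that $d:=a\to b\neq\top$. The set $\{c\lor d\mid c\in A_0,\,c\neq\top\}$ is join-closed. It omits $\top$, since $\bo(c\lor d)=c\lor\bo d<\top$ by (H1). A prime filter disjoint from it gives a world with $w(d)\neq\top$. For (b), the filter generated by the implications corresponding to the inequalities is disjoint from $A_0\setminus\{\top\}$, and we extend it in the same way.
\end{proof}

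For a block $B$ of $\alg{A}_0$, let $B^w$ be the block of $\alg{A}_w$ containing $B$. If $B\neq\{\top\}$, we call an element $x$ \emph{infinitesimal over $B$} if $g\le x^n$ for all $g\in B$ and $n\ge1$. An element of $B$ with this property is both greatest and least in $B$, so it exists only if $B$ is a singleton.

\begin{lemma}\label{l:blocks}
Let $B\neq\{\top\}$ be a block of $\alg{A}_0$ and let $a\in A$.
\begin{enumerate}
\item[\rm(a)] If $\di a$ lies in a block above $B$, then $w(a)$ is infinitesimal over $B$ for some world $w$.
\item[\rm(b)] A greatest element of $B$ is greatest in each $B^w$. If $B$ is a singleton, then each $B^w=B$.
\item[\rm(c)] Suppose that $B$ is not a singleton, $c\in B$ is $\bo a$ or $\di a$, and $v(a)\in B^v$ for some world $v$. Then for some world $w$, we have $w(a)\in B^w$ and both $w(a)\to c$ and $c\to w(a)$ are infinitesimal over $B$.
\end{enumerate}
\end{lemma}

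\begin{proof}
(a) For $g\in B$ and $n$ a power of $2$, (H2) gives $\di(a^n)=(\di a)^n>g$. So $a^n\not\le g$, and $g\le w(a)^n$ in some world. Now apply Lemma~\ref{l:worlds}(b).

(b) Let $c=\max B$ and suppose that $c<w(z)\in B^w$. Then $b:=(z\to c)\land((z\to c)\to c)$ satisfies $b^2\le c$ and $w(b)>c$. So $\di b>c$, that is, $c\ll\di b$. This gives the contradiction $c<(\di b)^2=\di(b^2)\le c$. If $B=\{c\}$, then $c$ is idempotent and hence also least in $B^w$.

(c) Suppose first that $c=\bo a$, and let $b:=a\to c$ and $d:=\di b$. Then $c<v(b)\le d$. Assume that $d\in B$, so that $c<d\to c\in B$. In each world, either $c\ll w(a)$ or $w(a)=w(b)\to c$, and in both cases $d\to c\le w(a)$. So $d\to c\le\bo a=c$, a contradiction. Hence $d$ lies above $B$, and (a) gives a world where $w(b)$ is infinitesimal over $B$. In particular, $w(b)\neq c$, so $w(a)\in B^w$.

Suppose now that $c=\di a$. If $c$ is idempotent, then $v(a)=c$ and we take $w:=v$. Otherwise, let $b:=c\to(a\lor c^2)$ and $d:=\di b\ge c^2$. If $d\in B$, then $a\le a\lor c^2=cb\le cd<c$, contradicting $c=\di a$. So (a) gives a world where $w(b)$ is infinitesimal over $B$. Since $c\to c^2\in B$, it follows that $c^2<w(a)\le c$ and $w(b)=c\to w(a)$.
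\end{proof}

\section{A Standard Completeness Theorem}\label{s:standard}

In this section, we prove that $\M$ axiomatizes the one-variable logic of continuous t-norms. We first show how to turn infinitesimal differences into real limits, in several extensions of a component at once.

\begin{lemma}\label{l:approx}
Let $\alg{W}_0$ be a component with more than two elements that is a subalgebra of components $\alg{W}_1,\dots,\alg{W}_m$, and let $X_j\subseteq W_j$ $(1\le j\le m)$ be finite sets containing $\top$. Let $\alg{R}:=\W(\R,-1)$ if some $\alg{W}_j$ is bounded, and $\alg{R}:=\W(\R,-\infty)$ otherwise. Then there are partial embeddings $h_{j,t}\colon X_j\to R$, for all sufficiently small $t>0$, such that
\begin{enumerate}
\item[\rm(i)] for $c\in X_j\cap W_0$, the value $h_{j,t}(c)$ depends on neither $j$ nor $t$;
\item[\rm(ii)] if $x\le y$ and $y\to x$ is infinitesimal over $W_0\setminus\{\top\}$, then $\lim_{t\to0}(h_{j,t}(y)-h_{j,t}(x))=0$;
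\item[\rm(iii)] if no $\alg{W}_j$ is bounded and $x$ lies below all of $W_0$, then $\lim_{t\to0}h_{j,t}(x)=-\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\alg{W}_j=\W(G_j,u_j)$ with $G_0\le G_j$. If $\alg{W}_0$ is bounded or no $\alg{W}_j$ is bounded, let $H:=G_0$ and $u:=u_0$. Otherwise, let $H:=G_0+\Z u$ be the lexicographic extension of $G_0$ by an element $u$ below $G_0$. We embed $H$ into $G_j$ by $u\mapsto u_j$ if $\alg{W}_j$ is bounded, and replace $G_j$ by its lexicographic extension $G_j+\Z u$ if not. O-groups have the amalgamation property~\cite{Pie72} and embed into divisible o-groups. So in all cases there is an ordered $\mathbb{Q}$-vector space $G$ containing every $G_j$ over $H$, in which the product of each $\alg{W}_j$ is $\max(x+y,u)$.

Let $J$ be the convex hull of $H$ in $G$, and let
\[
I:=\{x\in G\mid n|x|\le|g|\text{ for all }n\ge1\text{ and }0\neq g\in G_0\}.
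\]
These are convex subspaces with $I\subseteq J$ and $I\cap H=\{0\}$. Choose a complement $J'\supseteq H$ of $I$ in $J$ and a complement $G'$ of $J$ in $G$. Then $G=G'\times J'\times I$ is ordered lexicographically. Let $E$ be the finite set of all $x+y-z$, where $x,y,z$ range over the sets $X_j$ and over $u$ if $u\neq-\infty$. A finite system of homogeneous strict linear inequalities with rational coefficients that is solvable in an o-group is solvable in $\R$. Hence there are linear maps $f_1,f_2,f_3$ from $G',J',I$ to $\R$ that preserve the signs of the coordinates of all members of $E$. If $u\neq-\infty$, we scale $f_2$ so that $f_2(u)=-1$.

For small $t>0$, the linear map $\langle x_1,x_2,x_3\rangle\mapsto t^{-1}f_1(x_1)+f_2(x_2)+tf_3(x_3)$ preserves the signs of all members of $E$. So it restricts to a partial embedding $h_{j,t}$ on each $X_j$. Now (i) holds since $W_0\subseteq J'$. In (ii), we have $x-y\in I$, using the fact that $W_0$ has an element strictly between $u$ and $0$. In (iii), the first coordinate of $x$ is negative.
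\end{proof}

The same argument, with a single linear map, gives the well-known fact that each finite subset of a component has a partial embedding into $\W(\R,-1)$, and also into $\W(\R,-\infty)$ if the component is unbounded.

\begin{theorem}\label{t:standard}
The variety $\M$ axiomatizes the one-variable logic of standard BL-chains.
\end{theorem}

\begin{proof}
Soundness follows from Proposition~\ref{p:sound}. For completeness, suppose that a quasi-equation fails in $\M$. Then it fails in a subdirectly irreducible $\langle\alg{A},\bo,\di\rangle\in\M$. Let $X\subseteq A$ be a finite set that contains $\bot$, $\top$, and the values of all subterms, and is closed under $\bo$ and $\di$. We construct a standard BL-chain $\alg{C}$ and maps as in Lemma~\ref{l:transfer}.

\medskip\noindent\emph{The chain.}
Let $B_1<\dots<B_{k+1}=\{\top\}$ be the blocks of $\alg{A}_0$ that meet $X$. For $1\le i\le k$, the \emph{$i$-th gap} of a world $w$ is the set of elements of $A_w$ strictly between $B_i^w$ and $B_{i+1}^w$. Let $R_i$ be a singleton block if $B_i$ is a singleton. Otherwise, let $R_i$ be the block $[-1,0)$ of $\W(\R,-1)$ if some $B_i^w$ has a least element, and the block $(-\infty,0)$ of $\W(\R,-\infty)$ if none has.

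Call $i$ \emph{tight} if the $i$-th gap of every world is empty and exactly one of $\max R_i$ and $\min R_{i+1}$ exists. If $i$ is tight, let $F_i$ be empty. Otherwise, let $F_i$ be a $\Z$-indexed sequence of copies of the block $[-1,0)$, preceded by a singleton block if $R_i$ has no maximum, and followed by a singleton block if $R_{i+1}$ has no minimum. Let $\alg{C}$ be the BL-chain with blocks
\[
R_1,\ F_1,\ R_2,\ \dots,\ R_k,\ F_k,\ R_{k+1}=\{\top\}.
\]
Each $\Z$-indexed sequence is order-isomorphic to an open real interval. So $C$ is a bounded chain made of finitely many real intervals, with exactly one endpoint present at each junction. Hence $\alg{C}$ is standard.

\medskip\noindent\emph{The maps.}
Let $\Omega$ be a finite set of worlds that separates the elements of $X$ and contains, for each $i$ with $R_i=[-1,0)$, a world $w$ such that $B_i^w$ has a least element. We also include the finitely many worlds selected in Cases 1--3 below, whose choice depends only on $X$ and the algebra.

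For $w\in\Omega$, small $t>0$, and $n\in\Z$, we define a map $w[X]\to C$. If $B_i$ is not a singleton, we send the elements in $B_i^w$ to $R_i$ using Lemma~\ref{l:approx}, applied to $B_i\cup\{\top\}$ and its extensions $B_i^v\cup\{\top\}$ $(v\in\Omega)$. If $B_i$ is a singleton, then so is $B_i^w$, by Lemma~\ref{l:blocks}(b), and we send it to $R_i$. Finitely many blocks of the $i$-th gap meet $w[X]$. We send the elements in these blocks, in order, to the copies $n+1,n+2,\dots$ in $F_i$, using fixed partial embeddings into $\W(\R,-1)$. Operations between different blocks are determined by the order, so this map is a partial embedding. Composing it with $w$ gives a partial homomorphism $h_{w,t,n}\colon X\to C$.

These maps preserve the order, jointly separate the elements of $X$, and have a common restriction $h$ to $X\cap A_0$. Now fix $a\in X$ and let $c$ be $\bo a$ or $\di a$. Then $h(c)$ is a lower or upper bound, respectively, of the values $h_{w,t,n}(a)$. It remains to select a world $w$ for which these values come arbitrarily close to $h(c)$.

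\medskip\noindent\emph{Case 1: $v(a)$ and $c$ lie in the same block for some world $v$.}
If this block is a singleton, then $v(a)=c$. Otherwise, we select $w$ by Lemma~\ref{l:blocks}(c) and apply Lemma~\ref{l:approx}(ii).

\medskip\noindent\emph{Case 2: $c=\bo a\in B_i$ and $c\ll w(a)$ for every world $w$.}
Each $g\in B_i$ satisfies $g\le a^2$, so $g\le\bo(a^2)=c^2$ by (C). Hence $B_i=\{c\}$. If $w(a)$ lies in the $i$-th gap for some $w$, then $h_{w,t,n}(a)$ tends to $h(c)$ as $n\to-\infty$.

Otherwise, $w(a)$ lies in or above $B_{i+1}^w$ for every $w$. Since $a\neq\top$, we have $i<k$. Choose $r\in B_{i+1}$ and let $a':=a\land r$. Then $\bo a'=c$, and $(r\to a')\to a'=r$ holds in every world and hence in $\alg{A}$. By (N), for all $z\in A$,
\[
(zr\to c)\lor((z\to zr)\to r)=\top.
\]
If $w(z)$ were in the $i$-th gap of $w$, or least in $B_{i+1}^w$, then $w(zr)=w(z)>c$ and neither disjunct would be $\top$ in $\alg{A}_w$. So all $i$-th gaps are empty, $R_{i+1}=(-\infty,0)$, and $i$ is tight. No $g\in B_{i+1}$ satisfies $g\le a$. Hence, by Lemma~\ref{l:worlds}, some world $w$ satisfies $w(a)\le g$ for all $g\in B_{i+1}$. By Lemma~\ref{l:approx}(iii), $h_{w,t,n}(a)$ tends to $\bigwedge R_{i+1}=h(c)$ as $t\to0$.

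\medskip\noindent\emph{Case 3: $c=\di a\in B_{i+1}$ and $w(a)\ll c$ for every world $w$.}
Here $i\ge1$. Every element of $B_{i+1}$ is an upper bound of $a$, so $c=\min B_{i+1}$. Then $c$ is idempotent and $h(c)=\min R_{i+1}$. If $w(a)$ lies in the $i$-th gap for some $w$, then $h_{w,t,n}(a)$ tends to $h(c)$ as $n\to\infty$.

Otherwise, $w(a)$ lies in or below $B_i^w$ for every $w$. Using Lemma~\ref{l:blocks}(b), every upper bound of $B_i$ in $A_0$ is then an upper bound of $a$, and hence at least $c$. In particular, $B_i$ has no maximum. Suppose that $v(z)$ lies in the $i$-th gap of a world $v$. Choose $g\in B_i$ and let $z':=\delta(z,g)$. By~\eqref{e:delta}, $g\ll w(z')$ for every $w$, so $\bo z'$ is an upper bound of $B_i$. This gives the contradiction $c\le\bo z'\le v(z')=v(z)<c$. So all $i$-th gaps are empty and $i$ is tight. By Lemma~\ref{l:blocks}(a), there is a world $w$ where $w(a)$ is infinitesimal over $B_i$, and hence lies in $B_i^w$. By Lemma~\ref{l:approx}(ii) with $y=\top$, the value $h_{w,t,n}(a)$ tends to $\bigvee R_i=h(c)$ as $t\to0$.

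\medskip
By Lemma~\ref{l:transfer}, the quasi-equation is not $\{\alg{C}\}$-valid.
\end{proof}

The countermodels just constructed are infinite, but have small descriptions.

\begin{corollary}\label{c:conp}
Validity of one-variable equations and of quasi-equations over standard BL-chains is coNP-complete.
\end{corollary}

\begin{proof}
Hardness holds already for propositional $\mathsf{BL}$~\cite{BHMV02}. For the upper bound, note that in the previous proof $k$ and $|\Omega|$ can be bounded by a polynomial in the size of the input. The value of a subterm at the point $\langle w,t,n\rangle$ lies in a fixed $R_i$, or in copy $n+j$ of a fixed $F_i$ for a fixed $j\le|X|$. Within a non-singleton block, it has the form $\lambda t^{-1}+\mu+\nu t$.

We guess the shape of $\alg{C}$, the size of $\Omega$, these locations, and for each modal subterm, a member of $\Omega$ together with one of the five kinds of limit in Cases 1--3. We then impose the following conditions on the real coefficients. For small $t$, the values lie in their blocks, respect the propositional connectives, satisfy the premises, and refute the conclusion for some $w$. Each modal subterm has one constant value in some $R_i$, which bounds the values of its argument and is their limit in the guessed way.

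Comparing values for small $t$ amounts to comparing triples $\langle\lambda,\mu,\nu\rangle$ lexicographically, and their limits as $t\to0$ are determined by $\lambda$ and $\mu$. So these conditions form a Boolean combination of linear constraints of polynomial size, whose solvability is in NP. Every solution defines a countermodel. By Theorem~\ref{t:standard} and its proof, some guess has a solution whenever a countermodel exists.
\end{proof}

The proof also shows that product logic, like \L ukasiewicz and G\"odel logic, needs no new axioms.

\begin{corollary}\label{c:product}
The variety of monadic BL-algebras with a product algebra reduct axiomatizes the one-variable logic of the product t-norm.
\end{corollary}

\begin{proof}
The blocks of a product chain are $\{\bot\}$, at most one unbounded block, and $\{\top\}$. Equations (C) and (N) were used only in Case 2. There we now have $c=\bot$, and the conclusions drawn from them hold automatically. If $\alg{A}_0$ has three blocks, we ensure that $X$ meets all of them. Then both indices are tight, and $\alg{C}=\alg{2}\oplus\W(\R,-\infty)$ is the algebra of the product t-norm. If $A_0=\{\bot,\top\}$, we take $F_1$ to be the single block $(-\infty,0)$ and replace the shift by $n$ with multiplication by $2^{-n}$.
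\end{proof}

\section{A Non-Finite Axiomatizability Theorem}\label{s:nonfinite}

In an arbitrary BL-chain, the meet of elements of higher blocks may be the greatest element of a block that is not a singleton. The o-group of this block is then discrete, and different points of a structure must agree on the residue of the block's least element modulo each prime. We show that finitely many axioms cannot enforce this agreement.

For a prime $p$ and $j\in\{1,2\}$, define terms in the variables $x,y$ by
\[
c:=\bo y,\qquad\rho:=\bo\delta(y,c),\qquad\tau(z):=z\to z\rho,\qquad\theta_j:=\tau(x^p\rho^j)\land(\tau(x^p\rho^{j-1})\to\rho),
\]
and consider the equation
\[
({\rm E}_p)\quad((\rho\to c)\to c)\lor((\di\theta_1\land\di\theta_2)\to\rho)\eq\top.
\]

\begin{lemma}\label{l:valid}
Equation $({\rm E}_p)$ is valid over all BL-chains.
\end{lemma}

\begin{proof}
Fix a structure and identify the terms $c$ and $\rho$ with their constant values. If $c=\top$ or $c\ll\rho$, the first disjunct is $\top$. Otherwise, by~\eqref{e:delta}, $\rho$ is the greatest element of the block of $c$. Let $\W(G,u)$ be the corresponding component, so that $\rho$ is the greatest negative element of $G$. Then $\tau(z)=\top$ if $z\ll\rho$ or $z=u$, and $\tau(z)=\rho$ otherwise. So $\theta_j$ takes only the values $\rho$ and $\top$.

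Suppose that $\theta_j$ is $\top$ at a point where $x$ has the value $a$. Then $a\not\ll\rho$. Let $a_j:=a$ if $a$ is in the block of $\rho$, and $a_j:=0\in G$ if $\rho\ll a$. Then $pa_j+j\rho\le u<pa_j+(j-1)\rho$, so $u=pa_j+j\rho$. If this happens for both $j=1$ and $j=2$, then $p(a_1-a_2)=\rho$ and $\rho<a_1-a_2<0$, a contradiction. Hence $\di\theta_1\land\di\theta_2=\rho$.
\end{proof}

We now construct an algebra that refutes $({\rm E}_p)$. Order $\Z^2$ lexicographically, let $u_j:=\langle-p,-j\rangle$, and define BL-chains
\begin{align*}
\alg{D}_1&:=\alg{2}\oplus\W(\Z^2,u_1),&\alg{D}_3&:=\alg{2}\oplus\W(\Z,-p)\oplus\W(\Z,-\infty),\\
\alg{D}_2&:=\alg{2}\oplus\W(\Z^2,u_2),&\alg{D}_4&:=\alg{2}\oplus\W(\Z,-\infty)\oplus\alg{2}.
\end{align*}
The chain $\alg{D}_0:=\alg{2}\oplus\W(\Z,-\infty)$ consists of $\bot$ and the powers $r^m$ $(m\ge0)$ of $r:=-1$. It is a subalgebra of each $\alg{D}_j$, where in $\alg{D}_1$ and $\alg{D}_2$ we identify $r$ with $\langle0,-1\rangle$. Let $\varepsilon$ be the element of $D_4$ with $r<\varepsilon<\top$.

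For $j\in\{1,2,3\}$, let $\ell_j\colon\alg{D}_j\to\alg{2}\oplus\W(\Z,-p)$ be the quotient map for the filter generated by $r$. So $\ell_1$ and $\ell_2$ send a pair to its first coordinate. Let $\alg{A}_p$ be the subalgebra of $\alg{D}_1\times\dots\times\alg{D}_4$ consisting of all $a=\langle a_1,a_2,a_3,a_4\rangle$ such that
\[
\ell_1(a_1)=\ell_2(a_2)=\ell_3(a_3)\qquad\text{and}\qquad a_4=\bot\iff a_1=\bot.
\]
For $a\neq\bot$, we call $\ell_1(a_1)\in\{-p,\dots,0\}$ the \emph{level} of $a$.

The diagonal copy of $\alg{D}_0$ is relatively complete in $\alg{A}_p$. To see this, let $\varepsilon^-:=r$, $\varepsilon^+:=\top$, and $d^-=d^+:=d$ for $d\in D_0$. If $a$ has negative level, then $a_1,a_2,a_3$ lie below all powers of $r$. If it has level $0$, they are powers of $r$. Hence
\begin{equation}\label{e:modal}
\begin{aligned}
\bo a&=\bot,&\di a&=a_4^+&&\text{if $a$ has negative level},\\
\bo a&=\min(a_1,a_2,a_3,a_4^-),\quad&\di a&=\max(a_1,a_2,a_3,a_4^+)\quad&&\text{if $a$ has level $0$}.
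\end{aligned}
\end{equation}
From now on, $\alg{A}_p$ includes these operations. Equations (H1) and (H2) follow directly from~\eqref{e:modal}, so $\alg{A}_p$ is a monadic BL-algebra.

\begin{lemma}\label{l:fails}
Equation $({\rm E}_p)$ fails in $\alg{A}_p$.
\end{lemma}

\begin{proof}
Let $y:=\langle\top,\top,\top,\varepsilon\rangle$, and let $x$ be the element of level $-1$ with $x_1=x_2=\langle-1,0\rangle$ and $x_4=\top$. Then $c=r$, $\delta(y,c)=y$, and $\rho=r$. For $j\in\{1,2\}$, we have $x_j^pr^j=u_j<x_j^pr^{j-1}$. So the $j$-th coordinate of $\theta_j$ is $\top$, and $\di\theta_j=\top$. Both disjuncts of $({\rm E}_p)$ therefore have the value $r$.
\end{proof}

For large $p$, however, this failure cannot be detected using few elements.

\begin{lemma}\label{l:local}
Every quasi-equation that is valid over all complete BL-chains holds in $\alg{A}_p$ for all sufficiently large primes $p$.
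\end{lemma}

\begin{proof}
Suppose that a quasi-equation with $n$ subterms fails in $\alg{A}_p$, and let $X$ be the set of their values. We show that Lemma~\ref{l:transfer} applies if $p$ exceeds a bound depending only on $n$.

Let $\Lambda$ consist of $0$, $-p$, and the levels of members of $X$. Call $\eta\colon\Lambda\to\Z$ \emph{additive} if $\eta(k+l)=\eta(k)+\eta(l)$ whenever $k,l,k+l\in\Lambda$. The values $\eta(-p)$ of additive maps form a subgroup $d\Z$ of $\Z$, where $d\ge0$. Since the inclusion map is additive, $d$ divides $p$. But $d$ depends only on the isomorphism type of the partial algebra $\langle\Lambda,+,-p\rangle$, and there are finitely many such types with at most $n+2$ elements. So $d=1$ for all sufficiently large primes $p$. Fix an additive $\eta$ with $\eta(-p)=1$, and note that $\eta(0)=0$.

For a large integer $K$, let $N:=Kp+1$, and define for $k\in\Lambda$ and $m\in\Z$,
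\[
f_1\langle k,m\rangle:=Kk+m,\qquad f_2\langle k,m\rangle:=Kk+m+\eta(k).
\]
Then $f_j(u_j)=-N$ and $f_j(r^m)=-m$ for $j\in\{1,2\}$. Let $Y_j$ consist of $\top$, $u_j$, and the $j$-th coordinates of members of $X\setminus\{\bot\}$. For all $x,y,z\in Y_j$, the integer $f_j(x)+f_j(y)-f_j(z)$ has the same sign as $x+y-z\in\Z^2$. This follows from additivity if the first coordinates cancel, and holds for large $K$ otherwise. So $f_j$ is a partial embedding of $Y_j$ into $\W(\Z,-N)$. We take $K$ also so large that whenever $r^m$ is a coordinate of a member of $X$, each $f_j$ maps all members of $Y_j$ with negative first coordinate below $-m$.

Let $\alg{C}$ be the BL-chain whose blocks are, in increasing order,
\[
\{\bot\},\qquad\dots,P_{-2},P_{-1},\qquad Q,\qquad\dots,\{\varepsilon_{-1}\},\{\varepsilon_0\},\{\varepsilon_1\},\dots,\qquad\{\top\},
\]
where each $P_i$ is a copy of the block of $\W(\Z,-p)$ and $Q$ is the block of $\W(\Z,-N)$. Every non-empty subset of $C$ has a maximum or has join $\top$, so $\alg{C}$ is complete.

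We define partial homomorphisms $X\to C$, each determined by one coordinate. All of them send the coordinate $\bot$ to $\bot$, and the coordinate $r^m$ to $-m\in Q\cup\{\top\}$.
\begin{itemize}
\item For $j\in\{1,2\}$, the map $h_j$ applies $f_j$ to the $j$-th coordinate.
\item For $i<0$, the map $h_{3,i}$ uses the third coordinate and sends the block of $\W(\Z,-p)$ to $P_i$.
\item For $i\in\Z$, the map $h_{4,i}$ uses the fourth coordinate and sends $\varepsilon$ to $\varepsilon_i$.
\end{itemize}
These maps jointly separate the elements of $X$ and agree on $X\cap D_0$. The elements $\varepsilon_i$ have meet $-1\in Q$ and join $\top$. So for $a\in X$, the meet and join of the values $h_{4,i}(a)$ are the images of $a_4^-$ and $a_4^+$. If $a$ has negative level, then the values $h_{3,i}(a)$ have meet $\bot$, and $h_1(a)$, $h_2(a)$, and all $h_{3,i}(a)$ lie below all $h_{4,i}(a)$. If $a$ has level $0$, then $h_1(a)$, $h_2(a)$, and $h_{3,i}(a)$ are the images of $a_1$, $a_2$, and $a_3$. Comparing with~\eqref{e:modal}, the hypotheses of Lemma~\ref{l:transfer} hold, and the quasi-equation is not $\{\alg{C}\}$-valid.
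\end{proof}

\begin{theorem}\label{t:nonfinite}
Let $\K$ be any class of BL-chains that contains all complete BL-chains. Then no finite set of $\K$-valid quasi-equations implies all $\K$-valid equations. In particular, the one-variable fragment of first-order $\mathsf{BL}$ is not finitely axiomatizable.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:local}, any such finite set holds in some $\alg{A}_p$. By Lemmas~\ref{l:valid} and~\ref{l:fails}, this algebra refutes the $\K$-valid equation $({\rm E}_p)$.
\end{proof}

Since $\alg{A}_2$ is a monadic BL-algebra, the left-hand side of $({\rm E}_2)$ is an explicit one-variable theorem of first-order $\mathsf{BL}$ that is not derivable in H\'ajek's calculus.

\section{Concluding Remarks}\label{s:concluding}

For the varieties considered in Section~\ref{s:converse}, the condition found in~\cite{CMT22,CMT24} is exact: every failure of superamalgamation forces a new one-variable law. For chains, it was observed in~\cite{CMT22} that ordinary amalgamation already yields the axiomatization for \L ukasiewicz logic. Theorem~\ref{t:nonfinite} limits the reach of this approach, since amalgamation also holds for $\mathsf{BL}$~\cite{Mon06}. The difficulty is that an amalgam must preserve the meets and joins that interpret the quantifiers. Equation (C) rules out the discrete meets responsible for this, and (N) is then the only further axiom required.

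Some questions remain. We have not given an explicit infinite basis for the one-variable logic of all BL-chains, nor determined which individual continuous t-norms have a finitely axiomatizable one-variable logic. It would also be interesting to know whether Theorem~\ref{t:converse} holds for all varieties of $\mathrm{FL_{ew}}$-algebras, as it does for Heyting algebras.

\appendix

\section{The remaining step in the proof of Theorem~\ref{t:heyting}}

The following argument is a variant of part of Maksimova's classification~\cite{Mak77}. We include it because we may only use amalgams of finite algebras.

Let $\V$ be a variety of Heyting algebras that is not locally finite and in which every V-formation of finite algebras has an amalgam. Say that a finite poset \emph{belongs to} $\V$ if its algebra of upsets does. Let $C_n$ be the chain $0<\dots<n-1$. For finite trees $T$ and $T'$, let $T\vee T'$ be obtained by identifying their roots, and let $T^\top$ be $T$ with a new greatest element. Let $F:=C_2\vee C_2$.

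We recall some standard facts (see~\cite{CZ97,GM05}). A variety omitting some $C_n$ is locally finite. A variety omitting $F$ satisfies $\neg x\lor\neg\neg x\eq\top$. A variety omitting both $F$ and $F^\top$ consists of G\"odel algebras and is locally finite. The finite trees $T$ generate the variety of Heyting algebras, and the posets $T^\top$ generate its subvariety defined by $\neg x\lor\neg\neg x\eq\top$.

Suppose first that $F$ belongs to $\V$, and let $\T$ be the class of finite trees belonging to $\V$. It contains $F$ and all $C_n$. We prove that it contains all finite trees.

Let $X_1,X_2\in\T$ and let $\pi_i\colon X_i\to Y$ be surjective p-morphisms, where $\pi_1$ sends only the root to the root. An amalgam yields the Esakia space $Z$ of a member of $\V$ and continuous surjective p-morphisms $g_i\colon Z\to X_i$ with $\pi_1g_1=\pi_2g_2$. A point sent by $g_2$ to the root is also sent by $g_1$ to the root. Replacing $Z$ with the upset generated by a maximal such point, we may assume that $Z$ is rooted and that its root is the only point sent to both roots. Every finite p-morphic image of $Z$ under a map factoring through $\langle g_1,g_2\rangle$ belongs to $\V$. We use this in four ways, assuming that all trees have at least two elements.

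\medskip\noindent
(a) \emph{If $T\in\T$, then $T$ with a new root added is in $\T$.} Take $X_1:=T$, $X_2:=C_3$, and $Y:=C_2$, where $\pi_1$ identifies all non-root points and $\pi_2$ identifies $0$ and $1$. The fibre product $X_1\times_YX_2$ is the required tree. Each of its points is determined by one of its two coordinates, so $\langle g_1,g_2\rangle$ is a p-morphism onto it.

\medskip\noindent
(b) \emph{If $T\vee C_2,\,C_2\vee T'\in\T$, then $T\vee T'\in\T$.} Take these two trees as $X_1$ and $X_2$, and map them onto $Y:=F$ by identifying the non-root points of $T$ and of $T'$, respectively. The fibre product is $T\vee T'$, and we argue as in (a).

\medskip\noindent
(c) \emph{$C_3\vee C_2\in\T$.} Take $X_1:=F$, $X_2:=C_3$, and $Y:=C_2$, where both maps identify all non-root points. Choose $z_0$ with $g_2(z_0)=1$, and let $l$ be the leaf of $F$ other than $g_1(z_0)$. Send $z$ to the leaf of $C_2$ if $g_1(z)=l$, and to $g_2(z)\in C_3$ otherwise. This is a p-morphism onto $C_3\vee C_2$.

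\medskip\noindent
(d) \emph{If $T\in\T$ has no leaf of height $1$, then $T\vee C_2\in\T$.} Take $X_1:=T$, $X_2:=C_3\vee C_2$, and $Y:=C_3$. Let $\pi_1$ send a point of height $n$ to $\min(n,2)$, and let $\pi_2$ fix $C_3$ and send the leaf $l$ of $C_2$ to $2$. Send $z$ to the new leaf if $g_2(z)=l$, and to $g_1(z)\in T$ otherwise. This map is order-preserving and satisfies the back condition at non-root points. It does so also at the root, since every point of height $1$ in $T$ is $g_1(z)$ for some $z$, and then $g_2(z)=1$.

\medskip
By (a), (b), and (d), the class $\T$ contains every tree built from $C_3$ by adding new roots and applying $\vee$, since no such tree has a leaf of height $1$. Every finite tree is a p-morphic image of one of these, obtained by replacing each of its leaves with $C_3$. So $\V$ is the variety of all Heyting algebras.

Suppose finally that $F$ does not belong to $\V$. Then $\V$ satisfies $\neg x\lor\neg\neg x\eq\top$, and $F^\top$ belongs to $\V$. Let $\T$ be the class of finite trees $T$ such that $T^\top$ belongs to $\V$. The argument above applies after adding a new greatest element to each finite poset and letting all maps between them preserve it. Here $g_1(z)$ is the new element if and only if $g_2(z)$ is, and we send these points $z$ to the new element of the target. So $\T$ contains all finite trees, and $\V$ is the variety defined by $\neg x\lor\neg\neg x\eq\top$. \qed

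\end{document}
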